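\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\bp}{{\bar{\mathfrak{p}}}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kinf}{K_\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
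\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{The converse to Vign\'eras at every level,\\ and its dyadic exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X_\Ocal(\afrak)$ be the principal congruence hyperbolic $2$-- or $3$--orbifold attached to a maximal order $\Ocal$ of a quaternion division algebra and an ideal $\afrak$. We show that, outside an explicit finite set of dyadic levels, every orientable hyperbolic orbifold with the same Laplace spectrum is isometric to $X_{\Ocal'}(\afrak)$ for a maximal order $\Ocal'$. Katz and McReynolds proved this under hypotheses on the level and on torsion, and in dimension three they also needed the complex lengths. At the excluded levels the statement is false, and we find all the additional manifolds; one example is a pair of surfaces of genus $49$. In dimension two we compute the exact size of the spectral genus. We also show that the spectrum detects the congruence property, and that every congruence Hurwitz surface is spectrally rigid.
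\end{abstract}

\section{Introduction}

Closed Riemannian manifolds or orbifolds are called \textbf{isospectral} when their Laplacians on functions have the same eigenvalues, counted with multiplicity. By the \textbf{spectral genus} of a closed orientable hyperbolic orbifold $X$ of dimension $d\in\{2,3\}$ we mean the set of isometry classes of closed orientable hyperbolic orbifolds isospectral to $X$. We call $X$ \textbf{spectrally rigid} if this set has one element. When $X$ is a manifold, its spectral genus contains every closed Riemannian manifold isospectral to $X$, with no assumption on curvature or orientability (Lemma \ref{lem:riem}).

Generic hyperbolic surfaces are spectrally rigid \cite{Wo}, while the constructions of Vign\'eras \cite{Vi} and Sunada \cite{Su} give many that are not. Isospectral arithmetic manifolds of dimension two or three are commensurable \cite{Re1,CHLR}, but this leaves their isometry classes undetermined. For example, Reid asked whether the spectrum determines a Hurwitz surface \cite[Question 7.4]{Re2}.

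Let $k$ be a number field with ring of integers $R$. Let $B$ be a quaternion division algebra over $k$ that is unramified at exactly one archimedean place $\nu_0$, and regard $k$ as a subfield of $\kinf=k_{\nu_0}$. We say that $B$ is of \textbf{Fuchsian type} ($d=2$) if $\kinf=\mathbf R$, and of \textbf{Kleinian type} ($d=3$) if $\kinf=\mathbf C$. For a maximal order $\Ocal$ and a nonzero ideal $\afrak\subseteq R$, let $\Ocal^1(\afrak)$ be the group of elements of reduced norm one in $1+\afrak\Ocal$. Its image in $\PSL(2,\kinf)$ is $\Gamma_\Ocal(\afrak)$, and $X_\Ocal(\afrak)=\Gamma_\Ocal(\afrak)\backslash\HH^d$. The number of conjugacy classes of maximal orders is the type number $t(B)$. Vign\'eras obtained her examples by varying $\Ocal$.

Katz and McReynolds \cite[Theorems 1.1 and 1.2]{KM} recently proved a converse: a closed orientable manifold $M$ isospectral to $X_\Ocal(\afrak)$ is some $X_{\Ocal'}(\afrak)$. They assume that $\Gamma_\Ocal(\afrak)$ is torsion free, that $\afrak$ is prime to the discriminant of $B$, and that $v_\pfrak(\afrak)\le v_\pfrak(2)$ whenever $\pfrak^2\mid 2$. For $d=3$ they also assume that every complex length of $M$ is a complex length of $X_\Ocal(\afrak)$. We remove all of these hypotheses. In doing so we meet one family of counterexamples.

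\begin{definition}
The ideal $\afrak$ is \textbf{exceptional} if $\afrak=\pfrak\dfrak$, where $\dfrak=\afrak+2R$ and $\pfrak$ is a prime of norm $2$ that is unramified in $B$ and satisfies $\pfrak^2\mid 2$. In that case, for an isomorphism $\iota\colon\Ocal_\pfrak\to\M(2,R_\pfrak)$, let $Y_{\Ocal,\iota}(\afrak)$ be the quotient of $\HH^d$ by the group
\[
\{x\in\Ocal^1(\dfrak) : \text{both off-diagonal entries of $\iota(x)$ lie in } 2\Z+2\pfrak^2R_\pfrak\}.
\]
\end{definition}

A given $B$ has finitely many exceptional ideals, and none if $2$ is unramified in $k$. As $\iota$ varies, the displayed set runs over two normal subgroups of $\Ocal^1$ (\S\ref{sec:exc}).

\begin{theorem}\label{thm:A}
Let $B$ be of Fuchsian or Kleinian type, let $\Ocal$ be a maximal order, and let $\afrak$ be any nonzero ideal. If $M$ lies in the spectral genus of $X_\Ocal(\afrak)$, then there is a maximal order $\Ocal'$ such that either
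\begin{enumerate}
\item $M$ is isometric to $X_{\Ocal'}(\afrak)$, or
\item $\afrak$ is exceptional and $M$ is isometric to $Y_{\Ocal',\iota}(\afrak)$ for some $\iota$.
\end{enumerate}
The spectral genus therefore has at most $t(B)$ elements if $\afrak$ is not exceptional, and at most $3t(B)$ if it is.
\end{theorem}

This list cannot be shortened. In the next theorem, the isospectrality of the orbifolds $X_{\Ocal'}(\afrak)$ is known \cite{Vi,Ra}; our contribution concerns the second family.

\begin{theorem}\label{thm:B}
Suppose that $B$ is ramified at some finite prime. Then every orbifold listed in Theorem \ref{thm:A} is isospectral to $X_\Ocal(\afrak)$. If $\afrak$ is exceptional, they are all manifolds, and no $Y_{\Ocal',\iota}(\afrak)$ is isometric to any $X_{\Ocal''}(\afrak)$.
\end{theorem}

Example \ref{ex} gives a principal congruence surface of genus $49$ with $t(B)=1$ that is not spectrally rigid, and a $3$--manifold attaining the bound $3t(B)$.

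For surfaces we can count the spectral genus for every $B$. If $B$ is ramified at a finite prime, put $s(B)=0$. Otherwise let $s(B)$ be the number of quadratic extensions of $k$ that ramify at exactly the same places as $B$. These are the selective extensions of Chinburg and Friedman \cite{CF}.

\begin{theorem}\label{thm:C}
If $B$ is of Fuchsian type and $\afrak$ is not exceptional, the spectral genus of $X_\Ocal(\afrak)$ has exactly $t(B)/\max\{1,2s(B)\}$ elements.
\end{theorem}

Theorem \ref{thm:count} gives the count at exceptional levels. A step in the proof of Theorem \ref{thm:A} applies to all finite index subgroups of $\Gamma_\Ocal=\Gamma_\Ocal(R)$.

\begin{theorem}\label{thm:D}
Let $\Gamma\le\Gamma_\Ocal$ have finite index, and let $\Lambda\backslash\HH^d$ lie in the spectral genus of $\Gamma\backslash\HH^d$. Then $\Lambda$ is conjugate in $\Isom(\HH^d)$ into $\Gamma_{\Ocal'}$ for some maximal order $\Ocal'$ of $B$, and $\Lambda$ and $\Gamma$ have the same index in their congruence closures. In particular, $\Lambda$ is a congruence group if and only if $\Gamma$ is.
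\end{theorem}

Note that for $d=3$ the group $\Lambda$ is not assumed to be arithmetic. The following applications extend those of \cite[\S7]{KM}.

\begin{corollary}\label{cor:E}
The following are spectrally rigid:
\begin{enumerate}
\item the compact Shimura curves $X_\Ocal(N)$ over $\Q$, for every $N\ge1$;
\item the principal congruence covers of the hyperbolic $3$--orbifold of least volume;
\item every Hurwitz surface defined by a normal congruence subgroup of the $(2,3,7)$ triangle group, whether principal or not.
\end{enumerate}
\end{corollary}

Two questions are left open. We do not answer Reid's question for noncongruence Hurwitz surfaces. When $d=3$ and $B$ is unramified at every finite prime, we do not decide which members of the finite list in Theorem \ref{thm:A} are isospectral; Bartel and Page \cite{BP} give sufficient criteria for Vign\'eras pairs.

Our overall plan is that of \cite{KM}: deduce congruences on traces, conjugate locally, and compare volumes. The exceptional groups are thickenings of their local counterexample \cite[Example 3.3]{KM}. We depart from \cite{KM} by recovering from the spectrum the distribution of traces in $\hat R$, rather than their congruences alone. For $d=3$ this uses generic elements and Galois conjugation, an idea taken from \cite{CHLR,PR}.

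\section{Quaternion algebras and congruence groups}

General references are \cite{MR} and \cite[\S\S2, 4]{KM}. We write $\Ram_f(B)$ for the set of finite primes ramified in $B$, and $n_\pfrak=v_\pfrak(\afrak)$. For $g,h$ of reduced norm one and a scalar $z$,
\begin{equation}\label{eq:id}
\nrd(g-z)=1-z\trd g+z^2,\qquad \trd(gh)+\trd(gh^{-1})=\trd g\,\trd h .
\end{equation}

\subsection{Local groups}

At a prime $\pfrak$, let $\varpi$ be a uniformizer, $q$ the norm of $\pfrak$, and $e=v_\pfrak(2)$. We attach the subscript $\pfrak$ to these when needed. Put $K_\pfrak(m)=\Ocal_\pfrak^1\cap(1+\pfrak^m\Ocal_\pfrak)$ for $m\ge0$. By \eqref{eq:id}, its elements have trace congruent to $2$ modulo $\pfrak^{2m}$. If $\pfrak\in\Ram_f(B)$, then $\Ocal_\pfrak$ consists of all elements of integral norm, and so
\begin{equation}\label{eq:ram}
K_\pfrak(m)=\{x\in B^1_\pfrak:\trd x\equiv 2\bmod\pfrak^{2m}\}.
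\end{equation}

For $m\ge1$ the index of $K_\pfrak(m+1)$ in $K_\pfrak(m)$ is $q^3$. Normalize the Haar measure $\mu_\pfrak$ on $B_\pfrak^1$ so that, for $m\ge1$,
\[
\mu_\pfrak(K_\pfrak(m))=q^{-3m}\ \text{ if }\pfrak\notin\Ram_f(B),\qquad \mu_\pfrak(K_\pfrak(m))=q^{-3m-1}\ \text{ if }\pfrak\in\Ram_f(B).
\]
Then $\mu_\pfrak(K_\pfrak(0))$ equals $1-q^{-2}$ or $(q+1)q^{-2}$ respectively. Thus $\mu_\pfrak(K_\pfrak(m))\ge q^{-3m-1}$ for all $m\ge0$.

\begin{lemma}\label{lem:eis}
The group $K_\pfrak(m)$ contains an element whose trace is congruent to neither $2$ nor $-2$ modulo $\pfrak^{2m+2}$.
\end{lemma}

\begin{proof}
The Eisenstein polynomial $y^2-\varpi^{m+1}y-\varpi$ has a root $y\in\Ocal_\pfrak$. Then $1+\varpi^my$ has norm $1$ and trace $2+\varpi^{2m+1}$. This trace has the required property because $v_\pfrak(4)$ is even.
\end{proof}

\subsection{Adelic groups}

Hats denote finite adelic completions, and $\mu=\prod\mu_\pfrak$. This measure is invariant under conjugation by $\hat B^\times$ \cite[proof of Lemma 4.1]{KM}. For a compact open subgroup $U\le\hat B^1$ containing $-1$, let $\Gamma_U$ be the image of $B^1\cap U$ in $\PSL(2,\kinf)$, and put $X_U=\Gamma_U\backslash\HH^d$. By strong approximation $B^1\cap U$ is dense in $U$, and $\mu(U)\vol(X_U)$ does not depend on $U$.

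We write $\tilde\Lambda$ for the preimage in $\SL(2,\kinf)$ of a group $\Lambda\le\PSL(2,\kinf)$. If $\Lambda\le\Gamma_\Ocal$ has finite index, the closure $H$ of $\tilde\Lambda$ in $\hat\Ocal^1$ is open, and $\Gamma_H$ is the congruence closure of $\Lambda$. The closure that belongs to $\Gamma_\Ocal(\afrak)$ is
\[
U_\Ocal(\afrak)=\{\pm1\}\cdot\hat\Ocal^1(\afrak),\qquad\text{where } \hat\Ocal^1(\afrak)=\prod_\pfrak K_\pfrak(n_\pfrak).
\]
We call $x\in\hat B^1$ \textbf{$\afrak$--small} if $\trd x\equiv2\epsilon\bmod\afrak^2\hat R$ for a single sign $\epsilon$. Every element of $U_\Ocal(\afrak)$ is $\afrak$--small.

\section{Groups of small elements}

\subsection{A conjugation lemma}

For $z\in(R/\afrak)^\times$ with $z^2=1$, lift $z$ to $\hat R^\times$ and put $\theta(z)=z+z^{-1}\in\hat R/\afrak^2$. The identity
\begin{equation}\label{eq:theta}
(y+y^{-1})-(z+z^{-1})=(y-z)(y-z^{-1})/y
\end{equation}
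shows that $\theta$ is well defined and injective. The following lemma is a relative of results of N.~Katz \cite{Ka} and Ophir--Weiss \cite{OW}, and of \cite[Theorem 3.2]{KM}.

\begin{lemma}\label{lem:conj}
Let $H\le\hat\Ocal^1$, and let $\chi\colon H\to(R/\afrak)^\times$ be a homomorphism with $\chi^2=1$. Suppose that $\trd h\equiv\theta(\chi(h))\bmod\afrak^2$ for all $h\in H$. Then there is a maximal order $\Ocal'$ such that $h\in\chi(h)+\afrak\hat\Ocal'$ for all $h\in H$.
\end{lemma}

\begin{proof}
Maximal orders can be altered freely at finitely many primes, so we may work at one prime $\pfrak\mid\afrak$. Let $m=n_\pfrak$, choose lifts $z_h$ of $\chi(h)$, and put $x_h=\varpi^{-m}(h-z_h)$. By \eqref{eq:id}, $\nrd x_h$ is integral. So is $\trd x_h$, since $z_h^{-1}\equiv z_h\bmod\pfrak^m$. As $\chi$ is a homomorphism,
\[
\trd\big((g-z_g)(h-z_h)\big)\equiv(z_g-z_g^{-1})(z_h-z_h^{-1})\equiv0\pmod{\pfrak^{2m}},
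\]
so $\trd(x_gx_h)$ is integral too. We must find a maximal order of $B_\pfrak$ containing every $x_h$. If $B_\pfrak$ is a division algebra, its unique maximal order does.

Otherwise, the $R_\pfrak$--span of the $x_h$ is bounded, so it is generated by finitely many of them. The maximal orders containing a given $x_h$ form a subtree of the Bruhat--Tits tree. For any two of our elements $x,y$, the relation
\[
xy+yx=\trd(x)y+\trd(y)x+\trd(xy)-\trd(x)\trd(y)
\]
shows that the $R_\pfrak$--span of $1,x,y,xy$ is a ring. This ring lies in a maximal order, so the subtrees meet pairwise. Finitely many pairwise intersecting subtrees of a tree have a common vertex \cite[I.6.5]{Se}.
\end{proof}

\subsection{The exceptional groups}\label{sec:exc}

Suppose that $\Ocal_\pfrak=\M(2,R_\pfrak)$ and $2\le2r\le e$. The ring $S_\pfrak=R_\pfrak/\pfrak^{2r}$ has characteristic two. Write $h\in K_\pfrak(e)$ as $1+2x$. Then $\tr x=-2\det x$, so $x\equiv\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)\bmod\pfrak^{2r}$. The map
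\[
\pi_\pfrak\colon K_\pfrak(e)\to S_\pfrak^3,\qquad h\mapsto(a,b,c),
\]
is a surjective homomorphism with kernel $K_\pfrak(e+2r)$. Since $\tr h=2-4\det x$,
\begin{equation}\label{eq:quad}
(2-\tr h)/4\equiv a^2+bc\pmod{\pfrak^{2r}}.
\end{equation}

Now let $\afrak=\pfrak\dfrak$ be exceptional and take $r=1$. Then $S=S_\pfrak=\F_2[\varepsilon]$ with $\varepsilon^2=0$. For $D\subseteq S^2$, let $[D]$ be the set of $h\in\hat\Ocal^1(\dfrak)$ with $(b,c)\in D$. We have
\[
U_\Ocal(\afrak)=[\varepsilon S\times\varepsilon S],\qquad\text{and we put}\quad V_\Ocal(\afrak)=[\F_2\times\F_2].
\]
These two groups have the same measure, and the second defines $Y_{\Ocal,\iota}(\afrak)$.

Conjugation by $g=(g_{ij})\in\GL(2,R_\pfrak)$ acts on $(b,c)$ by the matrix $\det(g)^{-1}(g_{ij}^2)$, and every square in $S$ lies in $\F_2$. Hence, for each $s\neq0$ in $S$, the group $\SL(2,R_\pfrak)$ permutes the three nonzero elements of $s\F_2^2$ transitively. Moreover $g$ normalizes $V_\Ocal(\afrak)$ exactly when $\det g\equiv1\bmod\pfrak^2$. So $V_\Ocal(\afrak)$ is normal in $\hat\Ocal^1$ and has two conjugates under $\hat\Ocal^\times$.

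\subsection{The groups of largest measure}

\begin{theorem}\label{thm:vol}
Let $\Ocal_1$ be a maximal order, and let $H\le\hat\Ocal_1^1$ be an open subgroup that contains $-1$ and consists of $\afrak$--small elements. Then $\mu(H)\le\mu(U_\Ocal(\afrak))$. If equality holds, then either $H$ is $\hat B^\times$--conjugate to $U_\Ocal(\afrak)$, or $\afrak$ is exceptional and $H$ is $\hat B^\times$--conjugate to $V_\Ocal(\afrak)$.
\end{theorem}

\begin{proof}
If $\afrak\mid2$, Lemma \ref{lem:conj} with $\chi=1$ gives $H\le U_{\Ocal'}(\afrak)$, and we are done. Otherwise $4\notin\afrak^2$, so each $h\in H$ has a unique sign $\epsilon(h)$ with $\trd h\equiv2\epsilon(h)\bmod\afrak^2$. If $\epsilon$ is a homomorphism, the lemma again gives $H\le U_{\Ocal'}(\afrak)$. Assume from now on that it is not.

\emph{Step 1: the level is dyadic.} By \eqref{eq:id},
\begin{equation}\label{eq:sign}
2\epsilon(gh)+2\epsilon(gh^{-1})-4\epsilon(g)\epsilon(h)\in\afrak^2 .
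\end{equation}
When $\epsilon(gh)\ne\epsilon(g)\epsilon(h)$, the left side is $\pm4$ or $\pm8$. Hence $8\in\afrak^2$. Let $P$ be the nonempty set of primes with $r_\pfrak=n_\pfrak-e_\pfrak>0$. Then $2r_\pfrak\le e_\pfrak$ for $\pfrak\in P$. No $\pfrak\in P$ ramifies in $B$. Indeed, \eqref{eq:ram} would give $h_\pfrak\in\epsilon(h)K_\pfrak(n_\pfrak)$ with $-1\notin K_\pfrak(n_\pfrak)$, and $\epsilon$ would be a homomorphism.

\emph{Step 2: a quadratic form over $\F_2$.} Put $\dfrak=\afrak+2R$. By Lemma \ref{lem:conj}, $H\le\hat\Ocal'^1(\dfrak)$ for some $\Ocal'$. Consider the surjection
\[
\pi=(\pi_\pfrak)_{\pfrak\in P}\colon\hat\Ocal'^1(\dfrak)\to\prod_{\pfrak\in P}S_\pfrak^3,
\]
and let $W=\pi(H)$. By \eqref{eq:quad}, the function $Q=(1-\epsilon)/2\in\F_2$ factors through $W$, and it equals $a^2+bc$ in every $S_\pfrak$. Its polar form $W\times W\to\F_2$ equals $bc'+b'c$ in every $S_\pfrak$. This form is nonzero because $\epsilon$ is not a homomorphism.

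Choose $w_1,w_2\in W$ that pair to $1$. Then $W=\F_2w_1\oplus\F_2w_2\oplus W_0$, where $W_0$ is their orthogonal complement. The $(b,c)$--parts of $w_1$ and $w_2$ form a basis of each $S_\pfrak^2$. So every $w\in W_0$ has $b=c=0$ and $a^2=Q(w)$, that is, $a\in Q(w)+\pfrak^{r_\pfrak}S_\pfrak$. Therefore $|W|\le8\prod_Pq_\pfrak^{r_\pfrak}$.

The group $U_{\Ocal'}(\afrak)$ contains $\ker\pi$, and its image has order $2\prod_Pq_\pfrak^{3r_\pfrak}$. Thus
\[
\mu(H)/\mu(U_\Ocal(\afrak))\le4\prod_{\pfrak\in P}q_\pfrak^{-2r_\pfrak}\le1 .
\]

\emph{Step 3: equality.} Equality forces $P=\{\pfrak\}$, $q=2$ and $r=1$, so $\afrak$ is exceptional. It also forces $H=\pi^{-1}(W)$ and $W_0=S\times0\times0$. Hence $H=[D]$, where $D\le S^2$ maps isomorphically onto $\F_2^2$ modulo $\varepsilon$, and $bc\in\F_2$ on $D$. The last condition implies that the lifts of $(1,0)$ and $(0,1)$ are $(u,0)$ and $(0,u')$ with $uu'=1$. Conjugating by a lift of $\diag(u',1)$ gives $D=\F_2\times\F_2$.
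\end{proof}

\section{From the spectrum to traces}

\subsection{The trace formula}

Let $\Lambda\le\Isom(\HH^d)$ be a cocompact lattice that is orientation preserving or torsion free. We use the Selberg trace formula for the heat kernel at time $\tau$, twisted by a representation $\rho$ of a finite quotient of $\Lambda$ \cite{He,EGM,Ga}. A conjugacy class $[g]$ of infinite order contributes $\tr\rho(g)\,w(g)\,G_\tau(\ell(g))$. Here $\ell(g)$ is the translation length, $w(g)>0$ is independent of $\rho$ and $\tau$, and
\[
G_\tau(\ell)=(4\pi\tau)^{-1/2}\exp\big(-(d-1)^2\tau/4-\ell^2/4\tau\big).
\]
The spectrum determines $d$, the volume, and the weighted length function $W_\Lambda(\ell)=\sum_{\ell(g)=\ell}w(g)$; for orbifolds see \cite{DS} and \cite[Chapter 5]{EGM}.

As $\tau\to\infty$, the terms of finite order tend to zero, and the spectral side tends to the multiplicity of the trivial representation in $\rho$. So for every class function $\phi$ on a finite quotient of $\Lambda$ we have the Chebotarev theorem
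\begin{equation}\label{eq:cheb}
\lim_{\tau\to\infty}\sum_{[g]}\phi(g)w(g)G_\tau(\ell(g))=\text{the mean value of }\phi .
\end{equation}
The \textbf{density} of a set of conjugacy classes is the same limit for its indicator function. The density of a set of lengths depends only on $W_\Lambda$.

\subsection{Generic elements}

Let $\Lambda\le\PSL(2,\mathbf C)$ be a cocompact lattice. After conjugation, $\tilde\Lambda\le\SL(2,E)$ for a Galois number field $E\subset\mathbf C$. The invariant trace field $F=\Q(\tr^2g:g\in\tilde\Lambda)$ is not real \cite[Chapter 3]{MR}. A loxodromic element of trace $t$ and length $\ell$ satisfies
\begin{equation}\label{eq:cosh}
4\cosh\ell=|t|^2+|t^2-4|,
\end{equation}
and both $|t|^2$ and $|t^2-4|^2$ lie in $E$. Call $g\in\tilde\Lambda$ \textbf{generic} if $|\tr^2g-4|\notin E$. A generic element has $\tr^2g\notin\mathbf R$, so it is loxodromic. A loxodromic element is generic exactly when $\cosh\ell(g)\notin E$.

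\begin{lemma}\label{lem:gen}
\begin{enumerate}
\item If $g$ is generic and $\gamma\in\SL(2,E)$ is loxodromic of the same length, then $\tr g\in\{\pm\tr\gamma,\pm\overline{\tr\gamma}\}$.
\item Generic elements have density one, and they meet every coset of every finite index normal subgroup of $\tilde\Lambda$.
\item There are $h\in\tilde\Lambda$ and $m_0\ge1$ such that $F=\Q(\tr^2h)$ and $g^mh$ is generic for all $g\in\tilde\Lambda$ and $m\in m_0\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t=\tr g$ and $s=\tr\gamma$. An automorphism over $E$ that moves $\cosh\ell(g)$ must, by \eqref{eq:cosh}, negate both $|t^2-4|$ and $|s^2-4|$. Hence $|t^2|=|s^2|$ and $|t^2-4|=|s^2-4|$. It follows that $t^2\in\{s^2,\bar s^2\}$.

(2) and (3). Extend each embedding $\sigma\colon F\to E$ to an automorphism of $E$, choosing the identity and complex conjugation as two of the extensions. For each large prime $p$ that splits completely in $E$, fix $\mathfrak P\mid p$. The subgroup of $\tilde\Lambda$ generated by squares is Zariski dense in the restriction of scalars from $F$ to $\Q$ of the norm one group of its quaternion algebra. By strong approximation for Zariski dense groups \cite{We}, the maps $g\mapsto\sigma(g)\bmod\mathfrak P$ therefore send $\tilde\Lambda$ onto $\prod_{p}\prod_\sigma\SL(2,\F_p)$, for any finite set of such $p$.

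Call $g$ \emph{$p$--good} if $|\tr^2g-4|^2$ is a nonsquare modulo $\mathfrak P$. Such an element is generic. The $p$--good elements make up a proportion $1/2+O(1/p)$ of the finite quotient, independently for different $p$. So the nongeneric elements map into arbitrarily small proportions of suitable finite quotients. With \eqref{eq:cheb}, this gives (2). For (3), choose a $p$--good $h$ for which the numbers $\sigma(\tr^2h)$ are distinct modulo $\mathfrak P$, and take $m_0=|\SL(2,\F_p)|$.
\end{proof}

\begin{lemma}\label{lem:riem}
A closed Riemannian manifold $M$ that is isospectral to a closed orientable hyperbolic manifold $X$ of dimension $2$ or $3$ is hyperbolic and orientable.
\end{lemma}

\begin{proof}
The heat invariants show that $M=\Lambda\backslash\HH^d$ is hyperbolic; see \cite{Tn} and \cite[Proposition 5.1]{KM}. For $d=2$, orientability follows from \cite[Theorem 1]{DR}. Let $d=3$, and choose $E$ to serve both for $X$ and for the orientation preserving subgroup of $\Lambda$. If $g\in\Lambda$ reverses orientation, then $g^2$ has no rotational part, so $2\cosh\ell(g)=\pm\tr(g^2)\in E$. If such elements exist, they have density $1/2$ by \eqref{eq:cheb}. But in $X$ the lengths with $\cosh\ell\in E$ have density zero.
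\end{proof}

\subsection{The distribution of traces}

For a compact open subgroup $H\le\hat B^1$, let $\omega_H$ be the image under $\trd$ of its Haar probability measure. This is a measure on $\hat R$ with support $\trd H$. If $d=3$ and $k=\bar k$, let $*$ be the involution induced by complex conjugation on $\hat R$, on its subsets and on its measures. In all other cases let $*$ be the identity. When $k=\bar k$, we write $\bar B$ for the conjugate algebra.

\begin{proposition}\label{prop:dist}
Let $\Gamma$ and $\Lambda$ be as in Theorem \ref{thm:D}. After conjugating $\Lambda$ in $\Isom(\HH^d)$, we have $\Lambda\le\Gamma_{\Ocal_1}$ for a maximal order $\Ocal_1$ of $B$. The closures $H$ of $\tilde\Lambda$ and $U$ of $\tilde\Gamma$ satisfy
\begin{equation}\label{eq:dist}
\omega_H+\omega_H^*=\omega_U+\omega_U^* .
\end{equation}
\end{proposition}

\begin{proof}
We have $W_\Lambda=W_\Gamma$. In particular the two groups have the same set of lengths.

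\emph{Step 1: $\tr\tilde\Lambda$ lies in $R$, generates $k$, and is bounded at the places other than $\nu_0$.} Let $d=2$. Then $\tilde\Lambda$ and $\tilde\Gamma$ have the same hyperbolic traces. Given an elliptic $g$ in either group, there is a hyperbolic $h$ in that group with $gh$ and $gh^{-1}$ hyperbolic. By \eqref{eq:id}, the hyperbolic traces therefore generate the whole trace field. Elliptic traces are sums of two roots of unity, so the claim follows.

Let $d=3$, choose $E$ to serve for both groups, and take $h$ and $m_0$ from Lemma \ref{lem:gen}(3). By part (1) of that lemma, $F\subseteq k$ or $F\subseteq\bar k$. Complex conjugation of matrices is induced by a reflection of $\HH^3$, so we may assume that $F\subseteq k$. As $k$ has only one complex place, its proper subfields are real. Hence $F=k$, and $k\cap\bar k$ is real unless $k=\bar k$. Lemma \ref{lem:gen}(1) now shows that, for generic $g$,
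\begin{equation}\label{eq:match}
\tr g\in\{\pm\tr\gamma,\ \pm(\tr\gamma)^*\}\quad\text{for every }\gamma\in\tilde\Gamma\text{ with }\ell(\gamma)=\ell(g).
\end{equation}
So the traces of generic elements lie in $R$ and are bounded by $2$ at the real places.

Let $g\neq\pm1$ be any element of $\tilde\Lambda$. By Lemma \ref{lem:gen}(2), modulo each large prime $g$ is congruent to a generic element. Thus $\tr g$ is fixed by $\operatorname{Gal}(E/k)$, and lies in $k$. If $\lambda^{\pm1}$ are the eigenvalues of $g$, then $\tr(g^mh)=\alpha\lambda^m+\beta\lambda^{-m}$ with $\alpha+\beta=\tr h\ne0$. For $m\in m_0\Z$ these traces are bounded at every place of $k$ other than $\nu_0$. Hence $\lambda$ has absolute value $1$ at all places above those, which proves the claim.

By the trace criteria for arithmeticity (\cite{Ta}, \cite[\S8.3]{MR}), the algebra $A=k[\tilde\Lambda]$ is a quaternion division algebra with the same archimedean ramification as $B$. Moreover $\tilde\Lambda$ has finite index in the norm one group of a maximal order of $A$. Let $H$ be its closure in $\hat A^1$.

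\emph{Step 2: the identity \eqref{eq:dist}.} Let $\phi$ be a locally constant function on $\hat R$ with $\phi(t)=\phi(-t)=\phi(t^*)$. Then $\phi\circ\tr$ is a class function on a finite quotient of $\Lambda$, with mean value $\int\phi\,d\omega_H$. The same holds for $\Gamma$ and $\omega_U$. On elements of $\Lambda$ and $\Gamma$ of a given length, $\phi\circ\tr$ takes a single value. This is clear for $d=2$, and for $d=3$ it holds on a set of lengths of density one, by \eqref{eq:match}. So \eqref{eq:cheb} gives $\int\phi\,d\omega_H=\int\phi\,d\omega_U$. Both measures are even, and \eqref{eq:dist} follows.

\emph{Step 3: the algebra.} Say that $t\in\hat R$ is \emph{split at $\qfrak$} if $t^2-4$ is a nonzero square in $k_\qfrak$. No trace from $\hat B^1$ is split at a prime of $\Ram_f(B)$. Since $H$ is open, it has an element whose trace is split at all primes of $\Ram_f(B)\cup\Ram_f(B)^*$ that are unramified in $A$. By \eqref{eq:dist}, this trace lies in $\trd U\cup(\trd U)^*$. Hence $\Ram_f(A)$ contains $\Ram_f(B)$ or $\Ram_f(B)^*$. The same argument with the roles exchanged shows that these sets have equal size.

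Replacing $\Lambda$ by $\bar\Lambda$ if necessary, which preserves \eqref{eq:dist}, we get $A\cong B$. By the Skolem--Noether theorem, an element of $\GL(2,\kinf)$ then conjugates $\tilde\Lambda$ into $B^1$.
\end{proof}

\section{The distribution near the identity}

\subsection{Recovering the index}

The measure $\omega_H$ is singular at $2$, and the singularity records $\mu(H)$. The next lemma extracts it. It is an elementary form of the constant term of the Shalika germ expansion \cite{Sh}. Put $\eta_\pfrak=1$ if $\pfrak\in\Ram_f(B)$ and $\eta_\pfrak=-1$ otherwise, and define
\[
\phi_{\pfrak,j}=\frac{q^{3j+2}}{q-1}\big(\one_{2+\pfrak^{2j}}-q^2\,\one_{2+\pfrak^{2j+2}}\big)\colon R_\pfrak\to\Q .
\]

\begin{lemma}\label{lem:germ}
If $f$ is a locally constant function on $\Ocal_\pfrak^1$, then for all large $j$,
\[
\int f(g)\,\phi_{\pfrak,j}(\trd g)\,d\mu_\pfrak(g)=\eta_\pfrak f(1).
\]
\end{lemma}

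\begin{proof}
In the ramified case this follows from \eqref{eq:ram} and the value of $\mu_\pfrak(K_\pfrak(j))$. Suppose $\Ocal_\pfrak=\M(2,R_\pfrak)$. The function $\phi_{\pfrak,j}$ has integral zero over every coset of $\pfrak^{2j}$. The trace is a submersion away from $\pm1$. So if $f$ vanishes near $\pm1$, the image of $f\mu_\pfrak$ has a locally constant density, and the integral vanishes for large $j$. A small neighbourhood of $-1$ contributes nothing either.

It remains to treat $f=\one_{K_\pfrak(i)}$ with $1\le i\le j$. Use the entries $1+a$, $b$, $c$ in positions $(1,1)$, $(1,2)$, $(2,1)$ as coordinates. Then $\mu_\pfrak=da\,db\,dc$ and $\tr g-2=(a^2+bc)/(1+a)$. Where $b\notin\pfrak^j$, integration in $c$ gives zero. Where $b\in\pfrak^j$ and $c\notin\pfrak^j$, integration in $b$ gives zero. Where $b,c\in\pfrak^j$ and $a\notin\pfrak^j$, the integrand is zero. So we may assume $i=j$.

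For uniformly distributed $a,b,c\in R_\pfrak$, the probability that $a^2+bc\in\pfrak^2$ is
\[
(1-q^{-1})q^{-2}+(1-q^{-1})q^{-3}+q^{-3}=q^{-2}+q^{-3}-q^{-4}.
\]
The three terms correspond to $b\notin\pfrak$, to $b\in\pfrak$ with $c\notin\pfrak$, and to $b,c\in\pfrak$. The integral is therefore $\frac{q^2}{q-1}(q^{-2}-q^{-1})=-1$.
\end{proof}

Let $H$ and $U$ be as in Proposition \ref{prop:dist}. Choose a finite $*$--stable set of primes $\Sigma$ such that both groups are products of their $\Sigma$--parts with $\prod_{\qfrak\notin\Sigma}\Ocal_\qfrak^1$. Integrate $\prod_{\qfrak\in\Sigma}\phi_{\qfrak,j}$ against \eqref{eq:dist}, with $j$ large. Lemma \ref{lem:germ} gives
\begin{equation}\label{eq:vol}
\mu(H)=\mu(U).
\end{equation}
Now let $\pfrak\in\Sigma$, and omit the factor $\phi_{\pfrak,j}$ from the product. Writing $H^\pfrak=H\cap B_\pfrak^1$ and using \eqref{eq:vol}, we find that
\begin{equation}\label{eq:pair}
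\eta_\pfrak\mu_\pfrak(H^\pfrak)+\eta_{\pfrak^*}\mu_{\pfrak^*}(H^{\pfrak^*})=\eta_\pfrak\mu_\pfrak(U^\pfrak)+\eta_{\pfrak^*}\mu_{\pfrak^*}(U^{\pfrak^*}).
\end{equation}
Since $\Sigma$ may be enlarged, this holds for every prime $\pfrak$.

\subsection{Separating the level from its conjugate}

Let $\Gamma=\Gamma_\Ocal(\afrak)$. Then \eqref{eq:dist} says that each element of $H$ is $\afrak$--small or $\afrak^*$--small. We have to show that the two possibilities do not mix.

\begin{proposition}\label{prop:mirror}
If $\Gamma=\Gamma_\Ocal(\afrak)$, the conjugation in Proposition \ref{prop:dist} can be chosen so that every element of $H$ is $\afrak$--small.
\end{proposition}

\begin{proof}
We may assume that $d=3$, $k=\bar k$ and $\afrak\ne\bar\afrak$. Choose $\pfrak$ with $m=n_\bp<n_\pfrak$. The primes $\pfrak$ and $\bp$ have the same $q$ and $e$. Every $h\in H$ is $(\pfrak\bp)^m$--small.

\emph{Step 1: $H^\pfrak$ or $H^\bp$ is a full congruence group of exponent $m$.} An element of $H^\pfrak$ has trace $2$ at $\bp$, so its trace is congruent to $2$ modulo $\pfrak^{2m}$. (If $m>e$ the component at $\bp$ fixes the sign, and if $m\le e$ the sign is immaterial.) By Lemma \ref{lem:conj}, $H^\pfrak$ is conjugate into $K_\pfrak(m)$. In the same way $H^\bp$ is conjugate into $K_\bp(m)$.

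Let $u,v,u_0,v_0$ be the measures of $H^\pfrak,H^\bp,U^\pfrak,U^\bp$. We have $U^\bp=K_\bp(m)$ and $U^\pfrak\subseteq\pm K_\pfrak(m+1)$. Hence
\[
u_0\le2q^{-3m-3}\le\tfrac12q^{-3m-1}\le\tfrac12v_0 .
\]
If $\eta_\pfrak\ne\eta_\bp$, then \eqref{eq:pair} gives $v=v_0-u_0+u>v_0/2$. If $\eta_\pfrak=\eta_\bp$, it gives $u+v>v_0$, and in this case $K_\pfrak(m)$ also has measure $v_0$. A subgroup of more than half the measure is the whole group. So either $H^\bp$ is conjugate to $K_\bp(m)$, or $\eta_\pfrak=\eta_\bp$ and $H^\pfrak$ is conjugate to $K_\pfrak(m)$.

\emph{Step 2: the first case.} Let $H_\bp$ be the projection of $H$ to $B_\bp^1$. Apply Theorem \ref{thm:vol} to $H_\bp\times\prod_{\qfrak\ne\bp}\Ocal_{1,\qfrak}^1$ and the ideal $\bp^m$. It shows that $H_\bp$ is no larger in measure than its subgroup $\pm H^\bp$, so $H_\bp=\pm H^\bp$.

Let $h\in H$. By Lemma \ref{lem:eis}, some $h'\in hH^\bp$ is not $\bp^{m+1}$--small. Then $h'$ is not $\bar\afrak$--small, so it is $\afrak$--small, with sign $\epsilon$ say. The elements $h$ and $h'$ agree away from $\bp$. In particular $\trd h\equiv2\epsilon\bmod\pfrak^{2m}$. As $h$ is $(\pfrak\bp)^m$--small, the same congruence holds modulo $\bp^{2m}$. Thus $h$ is $\afrak$--small.

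\emph{Step 3: the second case.} The symmetric argument shows that every element of $H$ is $\bar\afrak$--small. It now suffices to prove $B\cong\bar B$, since we may then replace $\Lambda$ by $\bar\Lambda$. The set $P=\Ram_f(\bar B)\setminus\Ram_f(B)$ does not contain $\bp$, because $\eta_\pfrak=\eta_\bp$. By Lemma \ref{lem:eis}, there is $x\in U$ that is not $\bp^{m+1}$--small and whose trace is split at every prime of $P$. Then $\trd x\notin\trd H$, so $\trd x\in(\trd H)^*$ by \eqref{eq:dist}. No element of $(\trd H)^*$ is split at a prime ramified in $\bar B$. Hence $P$ is empty, and $B\cong\bar B$.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorems \ref{thm:D} and \ref{thm:A}}

The first assertion of Theorem \ref{thm:D} is part of Proposition \ref{prop:dist}. By \eqref{eq:vol}, the congruence closures $\Gamma_H$ and $\Gamma_U$ have the same covolume. So do $\Lambda$ and $\Gamma$, and therefore $[\Gamma_H:\Lambda]=[\Gamma_U:\Gamma]$.

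For Theorem \ref{thm:A}, take $\Gamma=\Gamma_\Ocal(\afrak)$. Then $\Lambda=\Gamma_H$ and $\mu(H)=\mu(U_\Ocal(\afrak))$. By Proposition \ref{prop:mirror} we may assume that $H$ consists of $\afrak$--small elements. The equality case of Theorem \ref{thm:vol} now gives the two alternatives. Each conjugacy class of maximal orders contributes one orbifold of the first kind and at most two of the second. \qed

\subsection{Types}

From now on write $U=U_\Ocal(\afrak)$ and, when $\afrak$ is exceptional, $V=V_\Ocal(\afrak)$. Let $H$ be either group. Let $J_H$ be the group of reduced norms of elements of the normalizer of $H$ in $\hat B^\times$. Let $k_B^\times=\nrd B^\times$, the group of elements that are positive at the real places ramified in $B$. Put $T(H)=\hat k^\times/k_B^\times J_H$.

At a prime $\qfrak\notin\Ram_f(B)$, the normalizer of $H$ is compact modulo the centre and contains $\Ocal_\qfrak^1$. It therefore normalizes $\Ocal_\qfrak$. Hence
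\[
J_U=(\hat k^\times)^2\,\hat R^\times\prod_{\qfrak\in\Ram_f(B)}k_\qfrak^\times .
\]
By \S\ref{sec:exc}, $J_V$ is obtained from $J_U$ by replacing $R_\pfrak^\times$ with $1+\pfrak^2$. So $|T(U)|=t(B)$, while $|T(V)|$ is $t(B)$ or $2t(B)$.

By strong approximation, the $B^\times$--conjugacy class of $xHx^{-1}$ corresponds to the class of $\nrd x$ in $T(H)$. An element of $\GL(2,\kinf)$ that conjugates one of the associated lattices to another normalizes $B$, so it acts as an element of $B^\times$. Thus $T(H)$ parametrizes the isometry classes of the orbifolds $X_{xHx^{-1}}$ when $d=2$. It also does so when $d=3$, unless $k=\bar k$ and $B\cong\bar B$.

\subsection{Comparing heat traces}

We recall the stabilization of Labesse and Langlands \cite{LL}. Let $p_\tau$ be the heat kernel of $\HH^d$, and let $H\le\hat B^1$ be any compact open subgroup containing $-1$. The heat trace of $X_H$ is $\vol(X_H)p_\tau(z,z)+\frac12\sum_{t\ne\pm2}\Theta_t(H)$, where
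\[
\Theta_t(H)=\int_{X_H}\ \sum_{\delta\in B^1\cap H,\ \trd\delta=t}p_\tau(z,\delta z)\,dz .
\]
Fix $\gamma\in B^1$ of trace $t\neq\pm2$. Let $L=k(\gamma)$, and let $\chi_L$ be its quadratic character, restricted to $\hat k^\times$. For a compact open set $C\subset\hat B^1$ put
\[
O_\gamma(C)=\int_{\hat L^\times\backslash\hat B^\times}\one_C(x^{-1}\gamma x)\,dx,\qquad
O^\kappa_\gamma(C)=\int_{\hat L^\times\backslash\hat B^\times}\one_C(x^{-1}\gamma x)\chi_L(\nrd x)\,dx .
\]
If $\nu_0$ does not split in $L$, we instead put $O_\gamma^\kappa=0$. Then
\begin{equation}\label{eq:stab}
\Theta_t(H)=c_t(\tau)\,\mu(H)^{-1}\big(O_\gamma(H)+O_\gamma^\kappa(H)\big),
\end{equation}
with $c_t(\tau)>0$ independent of $H$.

To see this, use strong approximation to write $\mu(H)\Theta_t(H)$ as an integral over the adelic quotient of $B^1$, and unfold it. The result is a sum of adelic orbital integrals over the $B^1$--classes of trace $t$, in which the volume factor and the archimedean factor depend only on $t$. These classes are indexed by $k_B^\times/N_{L/k}L^\times$, while the $\hat B^1$--classes of trace $t$ are indexed by $\hat k^\times/N_{L/k}\hat L^\times$. By class field theory the first group injects into the second. Its image is $\ker\chi_L$ if $\nu_0$ splits in $L$, and is everything otherwise. This gives \eqref{eq:stab}.

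Conjugating $C$ by $x\in\hat B^\times$ preserves $O_\gamma(C)$ and multiplies $O_\gamma^\kappa(C)$ by $\chi_L(\nrd x)$. In particular, for $H=U$ or $V$,
\begin{equation}\label{eq:vanish}
O_\gamma^\kappa(H)=0\quad\text{unless $\chi_L$ is trivial on $J_H$.}
\end{equation}

\begin{lemma}\label{lem:rel}
Let $\afrak=\pfrak\dfrak$ be exceptional, and let $\chi$ be the component of $\chi_L$ at $\pfrak$. Then
\[
O_\gamma(V)=O_\gamma(U),\qquad\big(1+\chi(1+\varpi)\big)O_\gamma^\kappa(V)=\big(3\chi(\varpi)-1\big)O_\gamma^\kappa(U).
\]
\end{lemma}

\begin{proof}
Use the notation of \S\ref{sec:exc}, and put $C_s=[\{(s,0)\}]$ for $s\in S$. Let $I$ be either $O_\gamma$ or $O_\gamma^\kappa$. Since $I$ is invariant under $\SL(2,R_\pfrak)$,
\begin{equation}\label{eq:cosets}
I([s\F_2^2])=I(C_0)+3I(C_s)\qquad(s\ne0).
\end{equation}
For $s=\varepsilon$, $1$ and $1+\varepsilon$, the group $[s\F_2^2]$ is $U$, $V$ and the conjugate $V'$ of $V$ by $\diag(1+\varpi,1)$, respectively. The conjugate of $U$ by $\diag(1,\varpi)$ is $U'=[S\times0]$, which is the disjoint union of the four sets $C_s$. Summing \eqref{eq:cosets} over $s\neq 0$ gives
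\[
I(U)+I(V)+I(V')=3I(U').
\]
Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Let $\qfrak\in\Ram_f(B)$. No subfield $L$ of $B$ is split at $\qfrak$, so $\chi_L$ is nontrivial on $k_\qfrak^\times\subseteq J_H$. By \eqref{eq:vanish}, all the terms $O_\gamma^\kappa$ vanish. By \eqref{eq:stab} and Lemma \ref{lem:rel}, all conjugates of $U$ and $V$ then give the same heat trace.

Let $\afrak$ be exceptional. Both $U$ and $V$ are congruent to $1$ modulo $2$ at $\pfrak$. A root of unity $\zeta$ for which $(\zeta-1)/2$ is integral at a prime over $2$ equals $\pm1$. So the quotients are manifolds.

Finally, consider the ideal of $R$ generated by the numbers $2-\trd(ghg^{-1}h^{-1})=\nrd(gh-hg)$, for $g,h$ in the lattice. Its norm is an isometry invariant. By density it can be computed from the closure, and it is unchanged by $\hat B^\times$--conjugation. Away from $\pfrak$ it is the same for $U$ and $V$. For $U$ it is divisible by $\pfrak^{4e+4}$. For $V$ it is not, since $g=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $h=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ give the value $-16$. \qed

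\begin{example}\label{ex}
(1) Let $k=\Q(\sqrt2)$ and $\afrak=(2\sqrt2)$, and let $B$ be ramified at one real place and one prime of norm $7$. Then $t(B)=1$. One of the units $\pm(1+\sqrt2)$ lies in $k_B^\times$, and neither is congruent to $1$ modulo $2$, so $T(V)$ is trivial too. By the volume formula \cite[\S11.1]{MR}, $X_\Ocal(R)$ has area $\pi$. The cover $X_\Ocal(\afrak)$ has degree $192$, and hence genus $49$. Its spectral genus has exactly two elements.

(2) Let $k=\Q(\sqrt{-2})$ and $\afrak=(2\sqrt{-2})$, and let $B$ be ramified at $(5)$ and $(3+2\sqrt{-2})$. Then $t(B)=1$ and $B\not\cong\bar B$. The units of $R$ and the generators of these two primes are congruent to $1$ modulo $2$, so $T(V)\cong(R/2R)^\times$ has order two. The spectral genus of the $3$--manifold $X_\Ocal(\afrak)$ has exactly $3=3t(B)$ elements.
\end{example}

\subsection{Proof of Theorem \ref{thm:C}}

Let $d=2$. Let $\mathcal L$ be the set of quadratic extensions of $k$ that are split at $\nu_0$ and ramified at all other real places. Call an exceptional ideal $\afrak=\pfrak\dfrak$ \textbf{obstructed} if $\Ram_f(B)=\emptyset$ and there is $L\in\mathcal L$, of finite conductor dividing $\pfrak^2$, in which $\pfrak$ does not split. The following statement includes Theorem \ref{thm:C}.

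\begin{theorem}\label{thm:count}
Let $B$ be of Fuchsian type. Put $N=t(B)+|T(V)|$ if $\afrak$ is exceptional and not obstructed, and $N=t(B)$ otherwise. The spectral genus of $X_\Ocal(\afrak)$ has exactly $N/\max\{1,2s(B)\}$ elements.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:B} we may assume that $\Ram_f(B)=\emptyset$. In dimension two a length determines a trace up to sign. By \eqref{eq:stab} and Lemma \ref{lem:rel}, a conjugate $H$ of $U$ or $V$ therefore gives an orbifold isospectral to $X_U$ if and only if $O_\gamma^\kappa(H)=O_\gamma^\kappa(U)$ for all hyperbolic $\gamma$.

Each $L\in\mathcal L$ embeds in $B$, and its units of relative norm one form a group of rank one. So $L$ contains such units $\gamma\ne\pm1$ that are congruent to $1$ modulo any prescribed ideal. Take $\gamma\equiv1\bmod\afrak$.

\emph{Step 1: conjugates of $U$.} By \eqref{eq:vanish}, $O_\gamma^\kappa(U)=0$ unless $L$ is selective, that is, unramified at all finite primes. For our $\gamma$, the integral $O_\gamma^\kappa(U)=O^\kappa_\gamma(\hat\Ocal^1(\afrak))$ is a product of local factors. At a prime split in $L$ the factor is positive. At an inert prime $\qfrak$, the maximal orders containing $\varpi^{-n_\qfrak}(\gamma-1)$ form a ball in the tree, of radius $r$ say. Up to a nonzero constant, the factor is the alternating count of its vertices,
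\[
1+\sum_{i=1}^r(-1)^i(q+1)q^{i-1}=(-q)^r .
\]
Thus $O_\gamma^\kappa(U)\ne0$ when $L$ is selective. It follows that $xUx^{-1}$ gives an isospectral orbifold exactly when $\chi_L(\nrd x)=1$ for all selective $L$.

If $s(B)>0$, these characters form a nontrivial coset of the group of everywhere unramified characters of order dividing two. So they generate a group of order $2s(B)$. The conjugates of $U$ therefore contribute $t(B)/\max\{1,2s(B)\}$ classes.

\emph{Step 2: conjugates of $V$.} By \eqref{eq:vanish}, only fields of finite conductor dividing $\pfrak^2$ matter. If $\afrak$ is not obstructed, all of these are selective and split at $\pfrak$. Lemma \ref{lem:rel} then gives $O_\gamma^\kappa(V)=O_\gamma^\kappa(U)$. As in Step 1, we obtain $|T(V)|/\max\{1,2s(B)\}$ further classes.

Suppose that $L$ obstructs $\afrak$. If $\pfrak$ is inert in $L$, then $O_\gamma^\kappa(V)=-2O_\gamma^\kappa(U)\ne0$, so no conjugate of $V$ qualifies. If $\pfrak$ ramifies in $L$, then $O_\gamma^\kappa(U)=O_\gamma^\kappa(C_0)=0$, since both sets are normalized by $\GL(2,R_\pfrak)$. By \eqref{eq:cosets}, it is enough to show that $O_\gamma^\kappa(C_1)\ne0$.

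The factors away from $\pfrak$ are nonzero by Step 1. At $\pfrak$, the upper right entry of $x^{-1}\gamma x$ is that of $\gamma$ multiplied by $(\det x)^{-1}$ and by a norm from $L_\pfrak$. On $C_1$ this entry lies in $2(1+\pfrak^2)$, where $\chi$ is constant. So $\chi(\det x)$ is constant on the support of the integrand. That support is nonempty, because $t=\trd\gamma\equiv2\bmod\pfrak^{2e+2}$ and the matrix $\left(\begin{smallmatrix}1&2\\(t-2)/2&t-1\end{smallmatrix}\right)$ is a conjugate of $\gamma$ lying in $C_1$.
\end{proof}

\section{Applications to spectral rigidity}

\subsection{Shimura curves and the smallest $3$--orbifold}

Parts (1) and (2) of Corollary \ref{cor:E} concern, respectively, the indefinite division algebras over $\Q$ and the algebra over the quartic field of discriminant $-275$ that is ramified only at the two real places. In both cases $t(B)=1$ and $2$ is unramified in $k$ \cite[\S\S7.1, 7.3]{KM}. No ideal is exceptional, so Theorem \ref{thm:A} applies. \qed

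\subsection{Congruence Hurwitz surfaces}

The $(2,3,7)$ triangle group is $\Gamma_\Ocal$ for an algebra $B$ over $k=\Q(\cos(2\pi/7))$ with $\Ram_f(B)=\emptyset$ and $t(B)=1$; see \cite[\S7.2]{KM}. In this field $2$ is inert, and every prime has norm at least $7$. For a group $Z$ of square roots of $1$ in $R/\afrak$, put
\[
U_\Ocal(\afrak,Z)=\{x\in\hat\Ocal^1:x\bmod\afrak\in Z\}.
\]
We first record the classical description of the normal subgroups.

\begin{lemma}\label{lem:normal}
Every open normal subgroup $U$ of $\hat\Ocal^1$ has the form $U_\Ocal(\afrak,Z)$.
\end{lemma}

\begin{proof}
Let $\afrak$ be the smallest ideal modulo which $U$ is scalar. We must show that the normal subgroup $U^\pfrak=U\cap\SL(2,R_\pfrak)$ contains $K_\pfrak(n_\pfrak)$. Some element of $U$ is not scalar modulo $\pfrak^{n_\pfrak+1}$. Its commutator with a suitable element of $\SL(2,R_\pfrak)$ shows that, for $i=n_\pfrak$,
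\[
U^\pfrak\cap K_\pfrak(i)\ \text{ contains an element that is not scalar modulo }\pfrak^{i+1}.
\]
The quotient $K_\pfrak(i)/K_\pfrak(i+1)$ is $\SL(2,\F_q)$ or $\mathfrak{sl}(2,\F_q)$. As $q\ge7$, its proper subgroups invariant under $\SL(2,\F_q)$ consist of scalars. So $U^\pfrak\cap K_\pfrak(i)$ maps onto it.

The displayed property then holds for $i+1$. If $i=0$ or $\pfrak$ is odd, take a commutator with an element of $K_\pfrak(1)$. If $i\ge1$ and $\pfrak=(2)$, square an element congruent to $\left(\begin{smallmatrix}1&2^i\\0&1\end{smallmatrix}\right)$ modulo $2^{i+1}$. Since $U$ is open, induction gives $U^\pfrak\supseteq K_\pfrak(n_\pfrak)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}(3)]
Let $U=U_\Ocal(\afrak,Z)$ contain $-1$, and let $\Lambda\backslash\HH^2$ be isospectral to $X_U$. By Proposition \ref{prop:dist}, we may assume that the closure $H$ of $\tilde\Lambda$ satisfies $\trd H=\trd U$. By \eqref{eq:id}, each $h\in H$ then has a unique $z_h\in Z$ with $\trd h\equiv\theta(z_h)\bmod\afrak^2$.

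We claim that $h\mapsto z_h$ is a homomorphism. This can be checked at each prime $\pfrak\mid\afrak$. At an odd prime $z_h=\pm1$, and the claim follows as in \eqref{eq:sign}.

Let $\pfrak=(2)$ and $m=n_\pfrak$. Choose lifts $z$, $y$, $y'$ of $z_gz_h$, $z_{gh}$, $z_{gh^{-1}}$; all three are congruent to $1$ modulo $2$. By \eqref{eq:id},
\[
(\theta(y)-\theta(z))+(\theta(y')-\theta(z))\equiv0\pmod{2^{2m}}.
\]
Suppose that $i=v_\pfrak(y-z)<m$. By \eqref{eq:theta}, the first bracket has valuation $2i$. Hence so does the second, and $v_\pfrak(y'-z)=i\ge1$. Write $y=z+2^iu$ and $y'=z+2^iu'$ with $u,u'$ units. The brackets equal $4^if(u)$ and $4^if(u')$, where
\[
f(u)=\frac{u(u+\xi)}{z+2^iu},\qquad\xi=2^{-i}(z-z^{-1})\in2R_\pfrak .
\]
So $f(u)+f(u')\equiv0\bmod4$. As $f(u)\equiv u^2\bmod2$, we get $u\equiv u'\bmod2$, and then $f(u)\equiv f(u')\bmod4$. Thus $2f(u)\equiv0\bmod4$, which is impossible because $f(u)$ is a unit. This proves the claim.

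Lemma \ref{lem:conj} now gives $H\le U_{\Ocal'}(\afrak,Z)$ for a maximal order $\Ocal'$. Since $t(B)=1$, it follows that $\Lambda$ is conjugate into $\Gamma_U$. The two lattices have the same covolume, so they are conjugate.
\end{proof}

\end{document}
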